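\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\aut}{\mathrm{Aut}}
\newcommand{\out}{\mathrm{Out}}
\newcommand{\inn}{\mathrm{Inn}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Outer Automorphism Groups of Finitely Generated Soluble Ordered Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group is called ordered if it carries a total order which is invariant under
multiplication from both sides. We prove that every countable group is
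isomorphic to $\out(K)$ for a finitely generated soluble ordered group $K$ of
derived length at most $4$. The bound $4$ cannot be lowered, even if no order
is required.
\end{abstract}

\section{Introduction}

A group $K$ is \emph{ordered} if it is equipped with a total order preserved by
all left and right translations. Such a group is a lattice-ordered group
($\ell$-group), and it is a transitive ordered permutation group on its own
underlying chain. The subject of this paper is the outer automorphism group
$\out(K)=\aut(K)/\inn(K)$ of an ordered group $K$ which is finitely generated
and soluble.

Matumoto~\cite{Ma} proved that every group $G$ has the form $\out(K)$, and one
would like to know how far $K$ can be restricted. Droste and Shelah~\cite{DS}
showed that $K$ may be taken to be an $\ell$-group, namely the automorphism
group of a doubly homogeneous chain. This led to realizations by simple groups
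(Droste, Giraudet and G\"obel~\cite{DGG}) and by simple $\ell$-groups (Giraudet
and Truss~\cite{GT}). All of these groups $K$ are uncountable. If $K$ is
finitely generated, then $\out(K)$ is countable, and conversely every countable
group is realized by a finitely generated one; see Obraztsov~\cite{Ob}, Bumagin
and Wise~\cite{BW}, Minasyan~\cite{Mi} and, very recently, Bruce and
Takeishi~\cite{BT}. These constructions use small cancellation theory or
topological full groups, and they produce groups which are far from soluble.
G\"obel and Paras~\cite{GP} obtained realizations by torsion-free metabelian
groups. Here finite generation is impossible in general, because by
P.~Hall~\cite{H1} there are only countably many finitely generated metabelian
groups.

For groups which are both finitely generated and soluble, several restrictions
are known in special cases. If $K$ is polycyclic, then $\out(K)$ is an
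arithmetic group (Baues and Grunewald~\cite{BG}). If $K$ is metabelian, then
$\aut(K)$ is residually finite \cite{H2,Bau}. Bachmuth and Mochizuki~\cite{BM}
conjectured that the finitely generated subgroups of $\aut(K)$ always satisfy
the Tits alternative; this was refuted by Hartley~\cite{Ha}. We will show that
countability is in fact the only restriction on $\out(K)$, even for ordered
groups $K$:

\begin{theorem}\label{main}
Let $G$ be any countable group. Then there exists a finitely generated soluble
ordered group $K$ of derived length at most $4$ such that $\out(K)\cong G$.
Moreover, $K$ has trivial centre, $\aut(K)\cong K\rtimes G$, and $K$ can be
chosen in $2^{\aleph_0}$ pairwise non-isomorphic ways.
\end{theorem}

As far as we know, the realization is new already without the order and without
any bound on the derived length. The bound is the best possible one:

\begin{theorem}\label{sharp}
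There exists a $2$-generator group which is not isomorphic to $\out(K)$ for any
finitely generated soluble group $K$ of derived length at most $3$.
\end{theorem}

The group $K$ of Theorem~\ref{main} is a split extension of a nilpotent group of
class $2$ by the fixed metabelian group $\Z^3\times L$, where $L=\Z\wr\Z$. In
Section~\ref{sec2} we list properties of an $L$-module which ensure that
$\out(K)\cong G$. The main difficulty is that this module has to be finitely
generated. In Section~\ref{sec3} we therefore code an arbitrary finite system of
linear operators into an $L$-module, in such a way that generators and
endomorphisms are both preserved. This also gives an analogue of Corner's
theorem~\cite{C} on endomorphism rings of abelian groups:

\begin{theorem}\label{rings}
Every countable ring with identity is isomorphic to the endomorphism ring of a
cyclic module over the integral group ring of $\Z\wr\Z$.
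\end{theorem}

The modules needed for Theorem~\ref{main} are built in Section~\ref{sec4}, and
Theorem~\ref{sharp} is proved in Section~\ref{sec5}. If we ask only for an
embedding of $G$, one step of the derived series can be saved:

\begin{corollary}\label{embed}
Every countable group embeds into $\aut(K)$ and into $\out(K)$ for some
$3$-generator soluble ordered group $K$ of derived length at most~$3$.
\end{corollary}

This bound is also sharp. Indeed, by Hall's result only countably many finitely
generated groups embed into $\aut(K)$ or $\out(K)$ with $K$ finitely generated
and metabelian.

Some of our tools have been used before. That finitely generated modules over
metabelian wreath products can be very complicated goes back to
Hall~\cite{H1,H2}. G\"obel and Paras~\cite{GP} control outer automorphisms by
means of modules with prescribed endomorphisms, and Heineken and
Liebeck~\cite{HL} code a group into the commutator map of a nilpotent group of
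class~$2$. The device of adjoining a group of scalars to a nilpotent group, in
order to remove unwanted automorphisms, occurs in the realization of finite
groups by finite soluble groups due to Cornulier and Sambale, see~\cite{Sa}.

\section{Outer automorphisms}\label{sec2}

In this section we define a class of modules, associate with each of them a
soluble ordered group $K$, and determine $\aut(K)$.

Groups and rings act from the left. Let $L=\langle a,t\rangle$ be the restricted
wreath product $\Z\wr\Z$. Its base group $B$ is free abelian on the elements
$a_i=t^iat^{-i}$ ($i\in\Z$), so it is a free $\Z[t,t^{-1}]$-module with basis
$a$. The group $L$ is torsion-free and has trivial centre. It is residually
nilpotent, since the proper terms of its lower central series are the submodules
$(t-1)^jB$. The subgroup $B$ is characteristic, being the centralizer of $L'$.
We order $B$ by the sign of the last non-zero exponent. This order is invariant
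under conjugation by $t$, so $L$ is an ordered group as well. In the group ring
of $L$ we put
\[
x_i=a_i-1\qquad(i\in\Z).
\]

We call an $L$-module \emph{orderable} if its additive group has an
$L$-invariant total order. Such a module is torsion-free. An extension of one
orderable module by another is orderable, by the lexicographic order.

\paragraph{General assumption.}
Throughout this section, $G$ is a group and $k=\Z[\frac12]$, so that
$k^\times=\{\pm2^n:\ n\in\Z\}$. Tensor products are taken over $k$, and groups
act on them diagonally.

\begin{definition}\label{class}
Let $\D$ be the class of all triples $(D,\eps,W)$, where $D$ is a
$k[L\times G]$-module, $\eps:D\to k$ is an epimorphism onto the trivial module
and $W$ is a $k[L\times G]$-submodule of $D\otimes D$, such that:
\begin{enumerate}
\item $D$ is finitely generated over $kL$, and the $L$-modules $D$ and
  $(D\otimes D)/W$ are orderable and have infinite rank as abelian groups;
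\item $x_i^2D=0$ for all $i$; each $v\in D$ satisfies $x_iv=0$ for all
  sufficiently negative $i$; some $v\in D$ satisfies $x_iv\ne0$ for all
  sufficiently large $i$;
\item the operator $u=t^{-6}x_1$ fixes a non-zero element of $D$, and
  $uv=\gamma v$ with $0\ne v\in D$ and $\gamma\in k^\times$ implies $\gamma=1$;
\item every $kL$-endomorphism of $D$ is induced by an element of $kG$;
\item there is $b\in D$ such that, for $\rho,\rho'\in kG$, we have
  $\rho b\otimes\rho'b\in W$ if and only if $\rho\otimes\rho'$ is a $k$-linear
  combination of the elements $g\otimes g$ \textup{($g\in G$)}.
\end{enumerate}
\end{definition}

We also need the permutation module $P=k[L/\langle t\rangle]$. Let $p_0\in P$ be
the coset $\langle t\rangle$. The map $P\to k$ which adds up the coefficients
will again be denoted by $\eps$.

\begin{lemma}\label{perm}
The module $P$ is orderable, and its $kL$-endomorphisms are scalars. If $l\in L$
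fixes a non-zero element of $P$, then $l$ is conjugate to a power of $t$.
\end{lemma}

\begin{proof}
Identify $L/\langle t\rangle$ with $B$. Then $B$ acts by translation and $t$ by
conjugation, so $L$ preserves the order of $B$. We order $P$ by the sign of the
coefficient at the largest element of the support.

For $j\ne0$, the only coset fixed by $t^j$ is $p_0$. Hence $kp_0$ is the set of
fixed points of $t$ in $P$. As $p_0$ generates $P$, all endomorphisms are
scalars. If $l\ne1$ fixes a non-zero element of $P$, it has a finite orbit on
the cosets. After a conjugation, some power of $l$ then equals $t^j$ with
$j\neq0$. So $l$ commutes with $t^j$, and therefore fixes $p_0$.
\end{proof}

Now fix $(D,\eps,W)\in\D$. Let $V=V_1\oplus\dots\oplus V_5$, where
\[
V_1=V_2=D,\qquad V_3=P,\qquad V_4=(D\otimes D)/W,\qquad V_5=k.
\]
This is a $k[L\times G]$-module, with $G$ acting trivially on $V_3$ and
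$L\times G$ acting trivially on $V_5$. We define an alternating bilinear map
$V\times V\to V_4\oplus V_5$ by
\begin{align*}
\langle v,w\rangle_4&=v_1\otimes w_2-w_1\otimes v_2+W,\\
\langle v,w\rangle_5&=31\bigl(\eps(v_2)\eps(w_3)-\eps(w_2)\eps(v_3)\bigr).
\end{align*}
As in Baer~\cite{Ba}, the product
\[
v*w=v+w+\tfrac12\langle v,w\rangle
\]
makes $V$ a nilpotent group of class $2$. The $n$-th power of $v$ is $nv$, and
the commutator of $v$ and $w$ is $\langle v,w\rangle$. Let
\[
N=\{v\in V:\ \eps(v_1)\equiv\eps(v_2)\equiv\eps(v_3)\ (\mathrm{mod}\ 7),\ \
\eps(v_1)\equiv v_5\ (\mathrm{mod}\ 31)\}.
\]
This is a $k[L\times G]$-submodule of finite index which contains all elements
$\langle v,w\rangle$. Hence it is also a subgroup of finite index in $(V,*)$.
It projects onto each $V_j$. The purpose of the congruences is to exclude
automorphisms which change signs.

Next, let
\[
\Lambda=\{(n_1,n_2,n_3)\in\Z^3:\ n_1\equiv n_2\equiv n_3\ (\mathrm{mod}\ 3),\ \
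n_1\equiv n_2+n_3\ (\mathrm{mod}\ 5)\}.
\]
Put $n_4=n_1+n_2$ and $n_5=n_2+n_3$, and let $(n_1,n_2,n_3)\in\Lambda$ act on
$V_j$ as the scalar $2^{n_j}$. This action is faithful. It preserves $N$,
because $2$ has order $3$ modulo $7$ and order $5$ modulo $31$. The actions of
$\Lambda$, $L$ and $G$ commute with each other and respect
$\langle\ ,\ \rangle$. We define
\[
Q=\Lambda\times L\qquad\text{and}\qquad K=K(D,\eps,W)=(N,*)\rtimes Q.
\]
Each $g\in G$ acts on $K$ as an automorphism which is the identity on $Q$.

\begin{lemma}\label{basic}
$K$ is a finitely generated soluble ordered group of derived length at most $4$.
\end{lemma}

\begin{proof}
Since $K$ has finite index in $V\rtimes Q$, it suffices to consider the latter
group. Both $V$ and $Q$ are metabelian, which gives the derived length.

The group $\Lambda$ contains the elements
\begin{equation}\label{lambdas}
\lambda_1=(1,1,10),\quad\lambda_2=(1,10,1),\quad\lambda_3=(2,-1,8),\quad
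\lambda_4=(11,2,-1),
\end{equation}
and on each $V_j$ one of them acts as multiplication by $2$. Hence, by
\ref{class}(1), the abelian subgroups $V_1$, $V_2$, $V_3$ and $V_5$ are finitely
generated $\Z Q$-modules. The group $V_4$ is generated by commutators of
elements of $V_1$ and $V_2$. So $V\rtimes Q$ is finitely generated.

Choose an $L$-invariant order on each $V_j$; it is automatically
$\Lambda$-invariant. Call $v\in V$ positive if its first non-zero coordinate is
positive. As $V_4\oplus V_5$ is central and contains all elements
$\frac12\langle v,w\rangle$, this makes $(V,*)$ an ordered group, and $Q$
preserves the order. Since $Q$ is an ordered group, so is $V\rtimes Q$.
\end{proof}

We now bring an arbitrary automorphism of $K$ into a normal form.

\begin{lemma}\label{complement}
We have $C_K(\Lambda)=Q$. Every automorphism of $K$ agrees, up to an inner
automorphism, with an automorphism $\varphi$ such that $\varphi(Q)=Q$.
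\end{lemma}

\begin{proof}
With the elements \eqref{lambdas}, form
$\omega=\prod_{i=1}^4(\lambda_i-2)$ in the group ring $\Z\Lambda$. It
annihilates $V$ and has augmentation $1$. Since $\Lambda$ is abelian,
$\Z\Lambda$ acts on homology and cohomology groups through the augmentation.
Therefore
\begin{equation}\label{vanish}
H_0(\Lambda,X)=H^0(\Lambda,X)=H^1(\Lambda,X)=0
\end{equation}
for each subquotient $X$ of the $\Lambda$-module $V$. In particular, $\Lambda$
has no non-zero fixed point in $N$, and so $C_K(\Lambda)=Q$.

The derived group $N'$ is the $k$-submodule spanned by all $\langle v,w\rangle$
with $v,w\in N$. On $N'$ and on $N/N'$ the operations $*$ and $+$ coincide, so
\eqref{vanish} applies to both. From $H_0(\Lambda,N/N')=0$ we get $[N,K]=N$. As
$Q$ is residually nilpotent, $N$ is the intersection of the lower central series
of $K$, and thus characteristic.

An automorphism $\varphi$ of $K$ therefore induces one of $K/N\cong Q$, whose
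centre is $\Lambda$. So $\varphi(\Lambda)$ is a complement of $N$ in $N\Lambda$.
Since $H^1(\Lambda,N/N')$ and $H^1(\Lambda,N')$ vanish, all such complements are
conjugate. Hence we may assume that $\varphi(\Lambda)=\Lambda$, and then
$\varphi$ preserves $C_K(\Lambda)=Q$.
\end{proof}

\begin{lemma}\label{weights}
Let $\varphi\in\aut(K)$ satisfy $\varphi(Q)=Q$. Then $\varphi$ is the identity
on $\Lambda$, and $\varphi|_N$ extends to a $k$-linear automorphism
$\varphi_1\oplus\dots\oplus\varphi_5$ of $V_1\oplus\dots\oplus V_5$ which
respects $\langle\ ,\ \rangle$.
\end{lemma}

\begin{proof}
Square roots exist and are unique in $(N,*)$, and
$v+w=v*w*(-\frac12\langle v,w\rangle)$. Thus $\varphi|_N$ is additive and
respects $\langle\ ,\ \rangle$. It extends to a linear automorphism of the
rational vector space $\Q N=\Q V$.

The five subspaces $\Q V_j$ are the common eigenspaces of $\Lambda$, for five
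distinct characters. As $\varphi$ preserves the centre $\Lambda$ of $Q$, it
permutes these subspaces. Only $\Q V_5$ is one-dimensional, and $\Q V_4$ is the
only other central one, so both are preserved. The only non-zero brackets
between two of the $V_j$ are $\langle V_1,V_2\rangle\subseteq V_4$ and
$\langle V_2,V_3\rangle\subseteq V_5$. Hence the index sets $\{1,2\}$ and
$\{2,3\}$ are preserved, and so is every $\Q V_j$. Since $V_j$ is the projection
of $N$ to $\Q V_j$, we get $\varphi(V_j)=V_j$. Finally, $\lambda\in\Lambda$ and
$\varphi(\lambda)$ now act by the same scalar on each $V_j$, so they are equal.
\end{proof}

\begin{lemma}\label{trivialQ}
Every automorphism of $K$ agrees, up to an inner automorphism, with one which is
the identity on $Q$.
\end{lemma}

\begin{proof}
By Lemma~\ref{complement} we may consider $\varphi$ as in Lemma~\ref{weights}.
For $l\in L$ write $\varphi(l)=\chi(l)\alpha(l)$, where $\chi:L\to\Lambda$ is a
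homomorphism and $\alpha\in\aut(L)$. Let $\chi_j(l)$ be the power of $2$ by
which $\chi(l)$ acts on $V_j$. Then
\begin{equation}\label{twist}
\varphi_j(lv)=\chi_j(l)\,\alpha(l)\,\varphi_j(v)\qquad(l\in L,\ v\in V_j).
\end{equation}
The map $\varphi_5$ is a non-zero scalar $\gamma$, and
$\eps(\varphi_2v)\,\eps(\varphi_3w)=\gamma\,\eps(v)\eps(w)$ for $v\in V_2$,
$w\in V_3$. So $\eps\circ\varphi_2$ and $\eps\circ\varphi_3$ are non-zero
multiples of $\eps$. Applying $\eps$ to \eqref{twist}, we obtain
$\chi_2=\chi_3=1$.

Consequently $\alpha(t)$ fixes $\varphi_3(p_0)$. By Lemma~\ref{perm}, after
composing $\varphi$ with conjugation by an element of $L$, we have
$\alpha(t)\in\langle t\rangle$. As $\alpha(B)=B$, this means
$\alpha(t)=t^{\pm1}$. The element $\alpha(a)$ now generates $B$ over
$\Z[t,t^{-1}]$, and the units of this ring are the elements $\pm t^i$. After a
further conjugation by a power of $t$, we have $\alpha(a)=a^\sigma$ with
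$\sigma=\pm1$.

Suppose that $\alpha(t)=t^{-1}$. For each $v\in V_2$ and all large $i$,
condition \ref{class}(2) gives
$\varphi_2(a_iv)=a_{-i}^\sigma\varphi_2(v)=\varphi_2(v)$, hence $x_iv=0$. This
contradicts the last part of \ref{class}(2). So $\alpha(t)=t$, and
$\alpha(a_i)=a_i^\sigma$ for all $i$.

Now take $0\ne v\in V_1$, and choose $i$ such that $a_i$ fixes both $v$ and
$\varphi_1(v)$. Then \eqref{twist} shows that $\chi_1(a)=\chi_1(a_i)=1$. Since
$a_1^\sigma$ acts on $D$ as $1+\sigma x_1$, we get
$\varphi_1x_1=\sigma x_1\varphi_1$. Together with
$\varphi_1t=\chi_1(t)\,t\varphi_1$ this yields
\[
u\varphi_1=\sigma\chi_1(t)^6\,\varphi_1u .
\]
Apply this to a non-zero fixed point of $u$. By \ref{class}(3) we have
$\sigma\chi_1(t)^6=1$, so $\sigma=1$ and $\chi_1(t)=1$. Thus $\alpha=\id$ and
$\chi$ is trivial.
\end{proof}

We arrive at the goal of this section.

\begin{theorem}\label{outK}
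Let $(D,\eps,W)\in\D$ and $K=K(D,\eps,W)$. Then $K$ has trivial centre and
$\aut(K)=\inn(K)\rtimes G$.
\end{theorem}

\begin{proof}
By Lemma~\ref{complement} we have $C_K(Q)=\Lambda$, and $\Lambda$ acts
faithfully on $N$. So the centre is trivial. Let $b$ be as in \ref{class}(5);
note that $b\otimes b\in W$. If $g\in G$ acts as an inner automorphism, it acts
like an element of $C_K(Q)=\Lambda$. Then $gb$ is a scalar multiple of $b$, so
$gb\otimes b\in W$, and $g=1$.

By Lemma~\ref{trivialQ}, it remains to show that an automorphism $\varphi$ which
is the identity on $Q$ lies in $\inn(K)G$. The maps $\varphi_j$ of
Lemma~\ref{weights} are now $kL$-linear. Hence $\varphi_3$ is a scalar
$\gamma_3\in k^\times$ by Lemma~\ref{perm}, and $\varphi_1,\varphi_2$ are
induced by non-zero elements $\rho_1,\rho_2\in kG$ by \ref{class}(4). The copies
of $b$ in $V_1$ and $V_2$ have zero bracket. So do their images, that is,
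$\rho_1b\otimes\rho_2b\in W$. By \ref{class}(5), each element of the support of
$\rho_1$ equals each element of the support of $\rho_2$. Thus
\[
\rho_1=\gamma_1g,\qquad\rho_2=\gamma_2g
\]
for some $g\in G$ and $\gamma_1,\gamma_2\in k$. Here $\gamma_1$ and $\gamma_2$
are units, since $\eps\circ\varphi_j=\gamma_j\eps$ is surjective.

After composing with $g^{-1}$, the maps $\varphi_1,\dots,\varphi_5$ are the
scalars $\gamma_1$, $\gamma_2$, $\gamma_3$, $\gamma_1\gamma_2$,
$\gamma_2\gamma_3$. Apply $\varphi$ to an element $v\in N$ with
$\eps(v_1)=\eps(v_2)=\eps(v_3)=v_5=1$. As the image lies in $N$, we get
\[
\gamma_1\equiv\gamma_2\equiv\gamma_3\ (\mathrm{mod}\ 7),\qquad
\gamma_1\equiv\gamma_2\gamma_3\ (\mathrm{mod}\ 31).
\]
Write $\gamma_j=\pm2^{n_j}$. Neither modulo $7$ nor modulo $31$ is $-1$ a power
of $2$. So the first congruence shows that the three signs agree, and the second
that they are positive. The congruences then say that
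$(n_1,n_2,n_3)\in\Lambda$, and $\varphi$ is conjugation by this element.
\end{proof}

\section{Endomorphisms of modules}\label{sec3}

In this section we turn finite systems of operators into $L$-modules, and we
derive Theorem~\ref{rings} and Corollary~\ref{embed}. Here $k$ may be either
$\Z$ or $\Z[\frac12]$.

\begin{definition}
An \emph{admissible system} $(E,U_1,\dots,U_m)$ consists of a $k$-module $E$ and
endomorphisms $U_s$ of $E$ such that:
\begin{enumerate}
\item $U_1=\id$;
\item $U_s-\gamma$ is injective whenever $2\le s\le m$ and
  $\gamma\in k^\times$.
\end{enumerate}
An element $e\in E$ \emph{generates} the system if no proper submodule of $E$
contains $e$ and is invariant under all $U_s$.
\end{definition}

Fix such a system. A \emph{pattern} is a pair $(n,F)$, where $n\in\Z$ and
$F\subseteq\Z$ is finite. It is \emph{reduced} if all elements of $F$ are
greater than $n+m$. For each reduced pattern take a copy
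$E[n,F]=\{e[n,F]:\ e\in E\}$ of $E$, and let $M=M(E)$ be the direct sum of these
copies. If $(n,F)$ is not reduced, we define $e[n,F]\in M$ by induction on
$|F|$ as follows:
\begin{itemize}
\item[(i)] if $F$ has exactly one element $\le n+m$, and this is $n+s$ with
  $1\le s\le m$, then $e[n,F]=(U_se)[n+m,F\setminus\{n+s\}]$;
\item[(ii)] if $F$ has an element $\le n$, or at least two elements $\le n+m$,
  then $e[n,F]=0$.
\end{itemize}
One may picture a tape on which the cells up to $n$ have been used and the cells
in $F$ are marked. A single mark in the next block of $m$ cells is read as the
instruction to apply one of the $U_s$. The order in which the instructions are
carried out depends on the positions of the marks, and not on the order in which
they were made. This is how commuting operators $x_i$ can simulate
non-commuting operators $U_s$.

For reduced patterns we put
\begin{equation}\label{action}
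t\cdot e[n,F]=e[n+1,F+1],\qquad
x_i\cdot e[n,F]=\begin{cases}e[n,F\cup\{i\}]&\text{if }i\notin F,\\
0&\text{if }i\in F.\end{cases}
\end{equation}

\begin{lemma}\label{module}
The formulas \eqref{action} hold for all patterns. They make $M$ a $kL$-module
with $x_i^2M=0$ for all $i$.
\end{lemma}

\begin{proof}
The formula for $t$ holds because (i) and (ii) are invariant under translation.
For $x_i$ we use induction on $|F|$. If $(n,F)$ falls under (ii), so does
$(n,F\cup\{i\})$, and both sides vanish. If it falls under (i), put
$F'=F\setminus\{n+s\}$. The left side is $x_i\cdot(U_se)[n+m,F']$, to which the
induction hypothesis applies. If $i\le n+m$ or $i\in F'$, both sides vanish.
Otherwise both are equal to $(U_se)[n+m,F'\cup\{i\}]$.

It follows that the operators $x_i$ commute, have square zero and satisfy
$tx_it^{-1}=x_{i+1}$. So $t$ and the invertible operators $a_i=1+x_i$ define an
action of $L$.
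\end{proof}

We identify $E$ with $E[0,\emptyset]$. By \eqref{action}, $E$ generates $M$ as a
$kL$-module. The elements
\[
u_s=t^{-m}x_s\in kL\qquad(1\le s\le m)
\]
preserve $E$, and $u_s$ acts on $E$ as $U_s$. The next lemma shows that $E$ can
be recognized inside $M$.

\begin{lemma}\label{eigen}
If $v\in M$ and $u_1v=\gamma v$ with $\gamma\in k^\times$, then $v\in E$. In
particular, $E$ is the set of fixed points of $u_1$.
\end{lemma}

\begin{proof}
Let $(n,F)$ be reduced. If $n\ge1$, then $u_1$ annihilates $E[n,F]$. If
$n\le-m$, then $u_1$ maps $E[n,F]$ into a summand with first index $n-m$. In the
remaining case $1-m\le n\le0$, rule (i) gives
\begin{equation}\label{middle}
u_1\cdot e[n,F]=(U_{1-n}e)[n,F-m].
\end{equation}
If $(n,F-m)$ is not reduced, this element lies in a summand with first index at
least $n+m\ge1$, so it is annihilated by $u_1$.

Write $M=M^-\oplus M^0\oplus M^+$. Here $M^-$ collects the summands with
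$n\le-m$, $M^0$ those with $1-m\le n\le0$ and $F=\emptyset$, and $M^+$ all
others. By the above, each of the three is invariant under $u_1$. On $M^-$ the
operator $u_1$ strictly lowers the first index, and on $M^+$ it is locally
nilpotent. So $u_1-\gamma$ is injective on both, and $v\in M^0$. By
\eqref{middle}, $u_1$ acts on the summand $E[n,\emptyset]$ of $M^0$ as
$U_{1-n}$. As the system is admissible, only the component of $v$ with $n=0$ can
be non-zero.
\end{proof}

\begin{proposition}\label{transfer}
Let $(E,U_1,\dots,U_m)$ be admissible and $M=M(E)$.
\begin{itemize}
\item[(a)] Restriction to $E$ is an isomorphism from $\End_{kL}(M)$ onto the
  centralizer of $U_1,\dots,U_m$ in $\End_k(E)$.
\item[(b)] If $e$ generates the system, then $e$ generates $M$ over $kL$.
\item[(c)] If $E$ is torsion-free, then $M$ is orderable.
\end{itemize}
\end{proposition}

\begin{proof}
(a) By Lemma~\ref{eigen}, an endomorphism of $M$ preserves $E$. Its restriction
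commutes with each $U_s=u_s|_E$, and it determines the endomorphism. Conversely,
let $\theta\in\End_k(E)$ commute with all $U_s$. Define a map on $M$ by
$e[n,F]\mapsto(\theta e)[n,F]$ for reduced patterns. By induction this formula
holds for all patterns, so the map commutes with $t$ and all $x_i$.

(b) The submodule generated by $e$ contains $E$, because $u_s|_E=U_s$.

(c) Fix any total order on the finite subsets of $\Z$. Compare reduced patterns
$(n,F)$ first by $n$, then by $|F|$, and then by the set $F-n$. This total order
is invariant under translation, and for each reduced pattern $p$ we have
\begin{equation}\label{triangular}
x_iE[p]\subseteq\bigoplus_{q>p}E[q].
\end{equation}
Choose a total order on the torsion-free abelian group $E$. Call $v\in M$
positive if its non-zero component at the least pattern is positive. This order
is invariant under $t$ and, by \eqref{triangular}, under each $a_i$.
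\end{proof}

Now let $R$ be a countable $k$-algebra with identity. Choose a sequence
$(r_i)_{i\in\Z}$ with $r_0=0$ in which every element of $R$ occurs. On
$E_R=\bigoplus_{i\in\Z}Re_i$ we define $U_1=\id$ and
\[
U_2(re_i)=re_{i+1},\qquad U_3(re_i)=re_{i-1},\qquad U_4(re_i)=rr_ie_0
\qquad(r\in R).
\]

\begin{lemma}\label{ER}
The system $(E_R,U_1,\dots,U_4)$ is admissible and generated by $e_0$. The
centralizer of $U_1,\dots,U_4$ consists of the left multiplications by elements
of $R$.
\end{lemma}

\begin{proof}
The system is admissible, since $U_2$ and $U_3$ are shifts and $U_4^2=0$. From
$e_0$ we obtain all $e_i$, then all $U_4e_i=r_ie_0$, and then all of $E_R$. Left
multiplications commute with each $U_s$. Conversely, a map $\theta$ in the
centralizer preserves $U_4E_R=Re_0$, so $\theta e_0=\rho e_0$ with $\rho\in R$.
As $e_0$ generates the system, $\theta$ is left multiplication by $\rho$.
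\end{proof}

\begin{proof}[Proof of Theorem~\ref{rings}]
Take $k=\Z$. By Proposition~\ref{transfer} and Lemma~\ref{ER}, the module
$M(E_R)$ is cyclic and has endomorphism ring $R$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{embed}]
Given a countable group $G$, take $k=\Z$, $R=\Z G$ and $K=M(E_R)\rtimes L$. This
group is generated by $e_0$, $a$ and $t$, has derived length at most $3$, and is
ordered by Proposition~\ref{transfer}(c). The group $G$ acts faithfully on $K$
by automorphisms which are the identity on $L$. Since $L$ has trivial centre and
$t$ has no non-zero fixed point in $M(E_R)$, we have $C_K(L)=1$. So no element
$g\neq1$ acts as an inner automorphism.
\end{proof}

\section{Construction of the ordered groups}\label{sec4}

In this section we prove Theorem~\ref{main}. We return to the general assumption
of Section~\ref{sec2}, now with $G$ countable, and we build a triple
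$(D,\eps,W)\in\D$ in two steps.

\subsubsection*{Construction A (the module $D$)}

Let $R=kG$, with augmentation $\eps:R\to k$. We add two new generators $b$ and
$c$ to $E_R$ and put
\[
E=E_R\oplus Rb\oplus kc.
\]
This is a left $R$-module, where $Rb$ is free and $G$ fixes $c$. Let $U_1$ be
the identity of $E$. The operators $U_2,\dots,U_6$ are zero on $Rb\oplus kc$. On
$E_R$, the operators $U_2,U_3,U_4$ are as before, and
\[
U_5\Bigl(\sum_i\rho_ie_i\Bigr)=\rho_0b,\qquad
U_6\Bigl(\sum_i\rho_ie_i\Bigr)=\eps(\rho_0)c .
\]
As $U_5^2=U_6^2=0$, this system is admissible, with $m=6$. It is generated by
$e_0$, and all $U_s$ commute with $R$. Conversely, a map commuting with all
$U_s$ preserves $U_2E=E_R$. By Lemma~\ref{ER} it agrees on $e_0$, and hence on
$E$, with an element of $R$. By Proposition~\ref{transfer}, the $kL$-module
$M=M(E)$ is therefore cyclic and orderable, and $\End_{kL}(M)=R$.

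Next we adjoin an element $f$ which behaves like the infinite sum
$\sum_{n\ge0}t^nc$. Note that $x_it^nc=0$ for $n\ge i$, by rule (ii). Let
$D=M\oplus kf$, and put
\[
tf=f-c,\qquad x_if=\sum_{n\ge0}x_it^nc,\qquad gf=f\quad(g\in G).
\]
The sum is finite. The extended operators $x_i$ commute and have square zero,
$t$ is invertible, and $tx_if=x_{i+1}(f-c)=x_{i+1}tf$. They all commute with
$G$, because $G$ fixes $c$. So $D$ is a $k[L\times G]$-module, and $D/M$ is the
trivial module. Let $\eps:D\to k$ be the $k$-linear map with kernel $M$ and
$\eps(f)=1$.

\subsubsection*{Construction B (the submodule $W$)}

Let $W_0\subseteq E\otimes E$ be the $k$-span of the elements $gb\otimes gb$
($g\in G$). These belong to a $k$-basis of $E\otimes E$, so $(E\otimes E)/W_0$
is a free $k$-module, clearly of infinite rank. The module $M\otimes M$ is the
direct sum of the copies $E[p]\otimes E[q]$ of $E\otimes E$, where $p$ and $q$
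range over the reduced patterns. Let
$W\subseteq M\otimes M\subseteq D\otimes D$ be the direct sum of the
corresponding copies of $W_0$.

Clearly $W$ is invariant under $G$ and $t^{\pm1}$. On $Rb$, each $U_s$ acts as
the identity or as zero. Hence, given $i$ and a reduced pattern $p$, either
$x_i\cdot e[p]=0$ for all $e\in Rb$, or there is a reduced pattern $p'$ with
$x_i\cdot e[p]=e[p']$ for all $e\in Rb$. So $W$ is invariant under
$x_i\otimes1$ and $1\otimes x_i$, and thus it is a $k[L\times G]$-submodule.

\begin{theorem}\label{exists}
The triple $(D,\eps,W)$ belongs to $\D$.
\end{theorem}

\begin{proof}
We go through the conditions of Definition~\ref{class}.

(1) The module $D$ is generated by $e_0$ and $f$, and it is orderable because
$M$ and $k$ are. The module $(M\otimes M)/W$ is a direct sum of copies of
$(E\otimes E)/W_0$, indexed by pairs of reduced patterns. Order these pairs
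lexicographically, using the order in the proof of
Proposition~\ref{transfer}(c). Then $t$ permutes the copies in an
order-preserving way. The element $a_i-1$ acts as
$x_i\otimes1+1\otimes x_i+x_i\otimes x_i$, so by \eqref{triangular} it maps each
copy into the sum of the later ones. Hence $(M\otimes M)/W$ is orderable by the
same rule as $M$. The module $(D\otimes D)/(M\otimes M)$ has a submodule
$M\oplus M$ with quotient $k$. Thus $(D\otimes D)/W$ is orderable. Both ranks
are infinite.

(2) We have seen that $x_i^2D=0$. Moreover, $x_i\cdot e[n,F]=0$ for $i\le n$,
and $x_if=0$ for $i\le0$, whereas $x_ic=c[0,\{i\}]\ne0$ for $i>6$.

(3) Here $u=u_1$, which fixes $E$ pointwise. If $uv=\gamma v$ with
$\gamma\in k^\times$, then $v\in uD\subseteq M$. By Lemma~\ref{eigen} we get
$v\in E$, so $v=0$ or $\gamma=1$.

(4) As just shown, $E$ is the set of fixed points of $u$ in $D$. So each
$\theta\in\End_{kL}(D)$ preserves $E$, and hence $M$. After subtracting an
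element of $R$, we may assume that $\theta M=0$. Then $\theta f$ is fixed by
$t$. Write $\theta f=\gamma f+w$ with $\gamma\in k$ and $w\in M$, so that
$(t-1)w=\gamma c$. The components of $(t-1)w$ at the patterns $(n,\emptyset)$,
regarded as elements of $E$, add up to zero. Hence $\gamma=0$. Now $w$ is fixed
by $t$ and has finite support, so $w=0$. Thus $\theta=0$.

(5) The element $\rho b\otimes\rho'b$ lies in the summand $E\otimes E$ of
$M\otimes M$. So it belongs to $W$ if and only if it belongs to $W_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $K=K(D,\eps,W)$. By Theorem~\ref{exists}, Lemma~\ref{basic} and
Theorem~\ref{outK}, this group has all the required properties, and it only
remains to count isomorphism types.

The sequence $(r_i)$ can be chosen so that the $r_i$ with $i<0$ already exhaust
$R$. Then $(\eps(r_i))_{i\ge1}$ can be any sequence in $k$. The copy of $M$ in
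$V_1$ is a torsion-free abelian subgroup of $K$, on which $L$ acts by
conjugation. In it we have
\[
u_6u_4u_2^{\,i}e_0=\eps(r_i)\,u_6e_0\quad(i\ge1),\qquad u_6e_0=c\ne0 .
\]
So the sequence $(\eps(r_i))_{i\ge1}$ is determined by the group $K$ together
with its three elements $a$, $t$ and $e_0$. A countable group contains only
countably many triples. Hence $2^{\aleph_0}$ isomorphism types occur.
\end{proof}

\section{Groups of derived length three}\label{sec5}

In this section we prove Theorem~\ref{sharp}. In Section~\ref{sec2}, the
commutators in $V_4$ served to single out $G$ among the units of $kG$. We will
see that in derived length $3$ unwanted units cannot always be avoided. We use
two results from the literature. The first one is a special case of Obraztsov's
embedding theorem.

\begin{proposition}[{\cite[Theorem 35.1]{Ol}}]\label{monster}
Every finite group of odd order embeds into an infinite simple $2$-generator
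group all of whose proper subgroups are finite.
\end{proposition}

\begin{proposition}[{Hall \cite{H2}, Baumslag \cite{Bau}}]\label{rf}
The automorphism group of a finitely generated metabelian group is residually
finite.
\end{proposition}

Let $H=C_{35}\wr C_3$, where $C_n$ denotes the cyclic group of order $n$. Then
$H'\cong C_{35}\times C_{35}$. For the rest of the paper, let $G\supseteq H$ be
a group as in Proposition~\ref{monster}. Its abelian subgroups are finite. The
proof of the next lemma uses the bicyclic units familiar from the theory of
group rings.

\begin{lemma}\label{units}
Let $S$ be a ring which is generated by a group $J$ of units, and let
$\mathfrak a$ be the ideal of $S$ spanned additively by the elements $h-1$
\textup{($h\in J$)}. Assume that $1+z\in J$ whenever $z\in\mathfrak a$ and
$z^2=0$. Then $J$ has no central subgroup $Z$ with $J/Z\cong G$.
\end{lemma}

\begin{proof}
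Suppose that $Z$ is such a subgroup. The group $J'$ maps onto $G$, so it is not
locally nilpotent. The intersection of all prime ideals of a ring is a locally
nilpotent ideal. Hence some prime ideal of $S$ does not contain $J'-1$. We
denote images modulo this ideal by bars. As $G$ is simple, a normal subgroup of
$J$ either contains $J'$ or lies in $Z$. Therefore $\bar J/\bar Z\cong G$, and
in particular $\bar S$ is infinite. Choose $p\in\{5,7\}$ different from the
characteristic of the prime ring $\bar S$. Then multiplication by $p$ is
injective on $\bar S$.

The preimage of $H$ in $J$ has a centre of finite index, so by Schur's theorem
its derived group is finite. A Sylow $p$-subgroup $Y$ of this derived group maps
onto a subgroup $C_p\times C_p$ of $G$. Thus $\bar Y$ is a non-cyclic $p$-group,
and as $p$ is odd, it has a subgroup $T\cong C_p\times C_p$. For a subgroup $C$
of $T$, let $\widehat C\in\bar S$ be the sum of its elements. Summing over the
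$p+1$ subgroups $C$ of order $p$ gives $\sum\widehat C=p+\widehat T$, and
$\widehat T$ is a multiple of each $\widehat C$. So $\widehat C\ne0$ for some
$C=\langle\bar h\rangle$ of order $p$, where $h\in Y$.

Let $h$ have order $p^j$, and put
\[
\xi=1-h,\qquad\eta=1+h+\dots+h^{p^j-1}.
\]
Then $\xi\eta=\eta\xi=0$, while $\bar\xi\ne0$ and
$\bar\eta=p^{j-1}\widehat C\ne0$. The additive groups $\xi S\eta$ and
$\eta S\xi$ lie in $\mathfrak a$, and each has zero multiplication. Let $X_1$
and $X_2$ be their images in $\bar S$. By assumption, $1+X_1$ and $1+X_2$ are
abelian subgroups of $\bar J$. If $z\in X_1$ commutes with $\bar h$, then
$\bar hz=z\bar h=z$, hence $pz=\widehat Cz=0$ and $z=0$. So $1+X_1$ meets
$\bar Z$ trivially and embeds into $G$. Thus $X_1$ is finite, and by symmetry so
is $X_2$.

Since $\bar S$ is prime, $X_1\ne0$. Hence $\bar S$ has prime characteristic, and
$p$ is invertible in it. For the idempotent $e=\widehat C/p$, each of $1-e$ and
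$\bar\xi$ is a multiple of the other by a polynomial in $\bar h$. Therefore
\[
X_1=(1-e)\bar Se,\qquad X_2=e\bar S(1-e).
\]
It follows that $X_1+X_2+X_1X_2+X_2X_1$ is a finite non-zero ideal of $\bar S$.
A prime ring acts faithfully on each non-zero ideal. So $\bar S$ is finite, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Suppose that $\out(K)\cong G$, where $K$ is finitely generated and $A=K''$ is
abelian. Let $I$ be the normal subgroup of $\aut(K)$ consisting of the
automorphisms which are trivial on $K/A$. By Proposition~\ref{rf}, the group
$\aut(K)/I$ is residually finite.

Assume first that $I\subseteq\inn(K)$. As $G$ has no non-trivial finite
quotient, every finite quotient of $\aut(K)/I$ is an image of $\inn(K)$, and so
has derived length at most $3$. Then $\aut(K)/I$ is soluble, and so is its
quotient $G$, which is false. Since $G$ is simple, $I$ therefore maps onto $G$,
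with kernel $I\cap\inn(K)$.

Write $A$ additively. Let $J$ be the group of automorphisms of $A$ induced by
$I$, and let $Z$ be the subgroup induced by $I\cap\inn(K)$. The kernel of
$I\to J$ acts trivially on $A$ and on $K/A$, so it is abelian and has trivial
image in $G$. Hence $J/Z\cong G$. The action of $K$ on $A$ by conjugation
factors through $K/A$, and so it commutes with $J$. Thus $Z$ is central in $J$.

Let $S$ be the subring of $\End(A)$ generated by $J$, and let $\mathfrak a$ be
as in Lemma~\ref{units}. If $\varphi\in I$ induces $h\in J$, then
$y\mapsto\varphi(y)y^{-1}$ is a derivation $K\to A$ whose restriction to $A$ is
$h-1$. Derivations form an additive group, so each $z\in\mathfrak a$ is the
restriction of a derivation $\delta:K\to A$. The map $y\mapsto\delta(y)y$ is an
endomorphism of $K$ which induces the identity on $K/A$ and $1+z$ on $A$. If
$z^2=0$, it is bijective, and so $1+z\in J$. This contradicts
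Lemma~\ref{units}.
\end{proof}

\end{document}
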